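\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, times, tikz, hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}
\newtheoremstyle{dotless}{}{}{\itshape}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}
\newtheorem*{repthm}{Theorem}
\newtheorem*{replem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Hyperbolic quasi-geodesics in CAT(0) spaces: a short proof]
{Hyperbolic quasi-geodesics in CAT(0) spaces:\\ a short proof of Sultan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sultan's theorem that four properties of a
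quasi-geodesic in a CAT(0) space coincide: $(b,c)$--contraction, strong contraction, the
Morse property, and separation by cutpoints in all asymptotic cones. The difficult
implications follow from a single path made of three geodesic segments. The argument
needs no case analysis, no Euclidean trigonometry, and no auxiliary characterization of
the Morse property. As a corollary, if $(5,0)$--quasi-geodesics with endpoints on a set
stay within $M$ of it, then nearest point projection to the set is strongly contracting
with bound $6M$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and Overview}\label{sec:intro}

There are several ways to say that a quasi-geodesic $\gamma$ resembles a line in the
hyperbolic plane. It is \emph{Morse} if quasi-geodesics that begin and end on it cannot
wander far from it. It is \emph{strongly contracting} if balls that miss it project to
uniformly bounded subsets of it, and \emph{$(b,c)$--contracting} if this is true after the
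balls are shrunk by a factor $b$. One can also ask that its limits in asymptotic cones be
separated by cutpoints, or that detours around its points be long. These conditions are
not all equivalent in general metric spaces. For CAT(0) spaces, Sultan \cite{sultan} proved
the following theorem, and our purpose is to give a simpler proof of it.

\begin{repthm}\textbf{\textup{\ref{thm:main}.}} \textup{(Main Theorem)}
For a quasi-geodesic $\gamma$ in a CAT(0) space $X$, each of the following conditions
implies the other three:
\begin{enumerate}
\item $\gamma$ is $(b,c)$--contracting for some $b$ and $c$;
\item $\gamma$ is strongly contracting;
\item $\gamma$ is Morse;
\item for each asymptotic cone $X_\omega$, each pair of distinct points of
$\gamma_\omega$ is separated by a cutpoint of $X_\omega$.
\end{enumerate}
When they hold, the divergence of $\gamma$ is at least quadratic.
\end{repthm}

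The equivalence of (3) and (4) is due to Dru\c tu--Mozes--Sapir \cite{dms}, and the
divergence bound for Morse quasi-geodesics to Behrstock--Dru\c tu \cite{behrstockdrutu}.
The main difficulty is to deduce (2) from (3) or (4), and this has been done several
times. The proof in \cite{sultan} studies the quadrilateral formed by two points and their
projections, and builds a detour in each of three cases, according to the proportions of
the quadrilateral. Sultan \cite{sultanexplicit} and Charney--Sultan
\cite[Theorem 2.9]{charneysultan} obtain explicit constants by turning such detours into
quasi-geodesics with five segments. The shortest proof we know of is Cashen's
\cite{cashen}, which applies to arbitrary closed subsets. It also has three cases, and it
relies on the characterization of Morse sets by recurrence. All of these proofs estimate
distances in a Euclidean comparison triangle. Outside the CAT(0) setting, Sisto--Zalloum
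\cite{sistozalloum} prove $(3)\Rightarrow(2)$ for injective spaces, using the tripods
those spaces contain. Dru\c tu--Spriano--Zbinden \cite{dsz} prove it for all spaces with a
bounded geodesic combing, through their theory of navigable path systems.

We replace the case analysis by the following fact about an arbitrary triangle. Its proof
takes two paragraphs and uses only the convexity of the metric.

\begin{replem}\textbf{\textup{\ref{lem:arch}.}}
For any points $x,p,q$ of a CAT(0) space, some $(5,0)$--quasi-geodesic from $p$ to $q$
passes through a point $v\in[p,x]$ with $d(p,v)\geq\frac12 d(p,[x,q])$.
\end{replem}

If $p$ is a point of $\gamma$ nearest to $x$, then $d(p,v)$ is the distance from $v$ to
$\gamma$. So if $\gamma$ is Morse and $q\in\gamma$, the lemma says at once that $[x,q]$
passes near $p$. This property, called \emph{slimness}, goes back to Bestvina--Fujiwara
\cite{bestvinafujiwara}. A two-line computation of Charney--Sultan
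\cite[proof of Theorem 2.14]{charneysultan}, also used in \cite{sistozalloum} and repeated
below as \eqref{eq:cs}, leads from slimness to strong contraction. The same
quasi-geodesics prove $(4)\Rightarrow(2)$, because in an asymptotic cone they become
embedded arcs.

Cutting a corner along a shortest segment in order to make a quasi-geodesic is a known
device; see \cite[Lemmas 2.6 and 2.7]{charneysultan}. What we add is the place of the cut.
We cut one triangle at the point where the distance to the opposite side equals the
distance travelled so far. This choice makes the proportions of the triangle irrelevant.
The implications starting from (1) are standard, and we include their proofs so that no
part of the theorem is quoted.

Section \ref{sec:back} fixes the definitions, and Section \ref{sec:theorems} contains the
proof. Section \ref{sec:applications} records a quantitative version for arbitrary
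subsets, and Section \ref{sec:questions} asks about the best constant.

\section{Background}\label{sec:back}

We write $[x,y]$ for a geodesic from $x$ to $y$, $|\alpha|$ for the length of a path
$\alpha$, and $B(x,r)$ for an open ball.

\begin{defn}(quasi-geodesic)
Let $K\geq1$ and $L\geq 0$. A map $\gamma\colon I\to X$ from an interval $I\subset\R$ is a
\emph{$(K,L)$--quasi-geodesic} if
\begin{equation}\label{eq:qg}
|s-t|/K-L\leq d(\gamma(s),\gamma(t))\leq K|s-t|+L\qquad\text{for all }s,t\in I.
\end{equation}
Continuity is not required. The image is also denoted by $\gamma$.
\end{defn}

\begin{defn}(Morse)
We call $\gamma$ \emph{Morse} if for all $K',L'$ there is a number $M(K',L')$ such that
each $(K',L')$--quasi-geodesic with endpoints on $\gamma$ stays within $M(K',L')$ of
$\gamma$.
\end{defn}

Fix $\eta\in[0,1]$ such that the \emph{projection}
\[\pi(x)=\{p\in\gamma : d(x,p)\leq d(x,\gamma)+\eta\}\]
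is nonempty for every $x\in X$. If nearest points exist, as they are taken to in
\cite{sultan}, then $\eta=0$ gives the nearest point projection. The choice $\eta=1$ is
always available, so we need no properness, completeness or closedness assumption. For each
$x$ we choose a point $\bar x\in\pi(x)$, taking $\bar x=x$ when $x\in\gamma$.

\begin{defn}(contracting)
Let $0<b\leq1$ and $c>0$. We call $\gamma$ \emph{$(b,c)$--contracting} if $d(p,q)<c$
whenever $p\in\pi(x)$, $q\in\pi(y)$ and $d(x,y)<b\,d(x,\gamma)$. We call it
\emph{strongly contracting} if it is $(1,c)$--contracting for some $c$.
\end{defn}

\begin{defn}(divergence)
When $I=\R$, the \emph{divergence} of $\gamma$ is the growth rate in $r$ of the infimal
length of a path from $\gamma(-r)$ to $\gamma(r)$ that avoids $B(\gamma(0),r)$. The
infimum is $\infty$ if there is no such path.
\end{defn}

\subsection{Asymptotic Cones}
Fix a non-principal ultrafilter $\omega$, base points $o_n\in X$, and scales $\lambda_n>0$
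with $\lim_\omega\lambda_n=\infty$. The \emph{asymptotic cone} $X_\omega$ consists of the
sequences $x_\omega=(x_n)$ with $\lim_\omega d(o_n,x_n)/\lambda_n<\infty$. The distance is
$\lim_\omega d(x_n,y_n)/\lambda_n$, and sequences at distance zero are identified. The
\emph{ultralimit} $\gamma_\omega$ is the set of points represented by sequences in
$\gamma$. Two points are \emph{separated by a cutpoint} if they lie in different
components of the complement of some third point.

If $\gamma_\omega$ contains a point $(\gamma(t_n))$, then the intervals
$(I-t_n)/\lambda_n$ converge along $\omega$ to a closed interval $J\subset \R$, possibly
unbounded. Dividing \eqref{eq:qg} by $\lambda_n$ shows that $\gamma_\omega$ is a
$K$--bi-Lipschitz image of $J$. In particular $\gamma_\omega$ is closed and path connected.

\subsection{CAT(0) geometry}
The metric of a CAT(0) space is convex: if $c_1,c_2\colon[0,1]\to X$ are constant speed
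geodesics, then $t\mapsto d(c_1(t),c_2(t))$ is a convex function
\cite[Proposition II.2.2]{bridson}. We use only the following consequence.
\begin{enumerate}
\item[(C)] If $S$ is a point or a geodesic segment, then $d(\cdot,S)$ is convex along
every geodesic.
\end{enumerate}
To obtain (C), compare a geodesic segment with the subsegment of $S$ that joins the points
of $S$ nearest to its two ends.

\section{Proof of Theorems}\label{sec:theorems}

We begin with two standard consequences of contraction, valid in any geodesic space. The
first is the divergence bound; compare \cite[Theorem 2.14]{charneysultan}.

\begin{lem}\label{lem:quad}
Let $\gamma$ be a $(b,c)$--contracting $(K,L)$--quasi-geodesic. There is $r_0$ such that,
if $r\geq r_0$ and $s\leq t\leq s'$, then every path $\alpha$ joining $\gamma(s)$ to
$\gamma(s')$ outside $B(\gamma(t),r)$ has length at least $br^2/(12c)$.
\end{lem}

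\begin{proof}
We may assume that $\alpha$ is rectifiable. Walking along $\alpha$ in steps of length at
most $1$, we find points $z,w$ with $d(z,w)\leq1$, $\bar z=\gamma(t_1)$,
$\bar w=\gamma(t_2)$ and $t_1\leq t\leq t_2$. If $d(z,\gamma)>1/b$ then
$d(\bar z,\bar w)<c$, and otherwise the triangle inequality gives
$d(\bar z,\bar w)\leq 2/b+4$. By \eqref{eq:qg}, $d(\bar z,\gamma(t))\leq C$ for a constant
$C=C(b,c,K,L)$. Put $r_0=4(C+c)+6$.

Now walk along $\alpha$ from $z_0=z$ to $z_n=\gamma(s')$ in steps of length $br/3$, the
last possibly shorter. As long as $d(\bar z_i,\gamma(t))\leq r/2$, we have
$d(z_i,\gamma)\geq r/2-1>r/3$, and so $d(\bar z_i,\bar z_{i+1})<c$. Since
$d(\bar z_n,\gamma(t))\geq r$, it follows that $C+nc>r/2$. Hence $n-1\geq r/(4c)$, and
$|\alpha|\geq(n-1)br/3\geq br^2/(12c)$.
\end{proof}

The second is the Morse stability lemma. The argument is the usual one, as in
\cite{masurminsky,algomkfir,sultan}.

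\begin{lem}\label{lem:morse}
If $\gamma$ is $(b,c)$--contracting, then it is Morse, and $M(K',L')$ can be taken to
depend only on $b,c,K',L'$.
\end{lem}

\begin{proof}
Let $\sigma$ be a $(K',L')$--quasi-geodesic with endpoints on $\gamma$. Put $T=2cK'$ and
$R=(K'T+L')/b$, and suppose that $d(\sigma(t),\gamma)>R$. Subdivide the domain of $\sigma$
at the points of $t+T\Z$. Among the subdivision points and the two endpoints, let $s<t<s'$
be the closest to $t$ whose images lie within $R$ of $\gamma$. There are at most
$(s'-s)/T+2$ steps from $s$ to $s'$. Each moves $\sigma$ by at most $bR$ and has an end
farther than $R$ from $\gamma$, so it moves the projection by less than $c$. Therefore
\[\frac{s'-s}{K'}-L'\leq d(\sigma(s),\sigma(s'))\leq 2(R+1)+2c+\frac{s'-s}{2K'}.\]
This bounds $s'-s$, and with it $d(\sigma(t),\gamma)\leq K'(s'-s)+L'+R$.
\end{proof}

We come to the construction on which the proof rests.

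\begin{lem}\label{lem:arch}
For any points $x,p,q$ of a CAT(0) space, some $(5,0)$--quasi-geodesic from $p$ to $q$
passes through a point $v\in[p,x]$ with $d(p,v)\geq\frac12 d(p,[x,q])$.
\end{lem}

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0)--(0,4)--(3,0);
\draw[very thick] (0,0)--node[left]{$h$}(0,1.5)--node[below right]{$h$}(1.2,2.4)--(3,0);
\fill (0,0) circle (2pt) node[below left]{$p$};
\fill (0,1.5) circle (2pt) node[left]{$v$};
\fill (0,4) circle (2pt) node[left]{$x$};
\fill (1.2,2.4) circle (2pt) node[above right]{$u$};
\fill (3,0) circle (2pt) node[below right]{$q$};
\end{tikzpicture}
\caption{The path $\sigma$ of Lemma \ref{lem:arch}.}\label{fig:arch}
\end{figure}

\begin{proof}
Let $f=d(\cdot,[x,q])$. The function $f-d(p,\cdot)$ is nonnegative at $p$ and nonpositive
at $x$, so there is $v\in[p,x]$ with $f(v)=d(p,v)=:h$. As $f$ is $1$--Lipschitz,
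$f(p)\leq 2h$, which is the required inequality. Let $u$ be the point of $[x,q]$ nearest
to $v$, and parameterize
\[\sigma=[p,v]\cup[v,u]\cup[u,q]\]
by arc length; see Figure \ref{fig:arch}. The function $f$ never increases along $\sigma$.
Indeed, on $[p,x]$ it is convex by (C), nonnegative, and zero at $x$; on $[v,u]$ it falls
from $h$ to $0$ at unit speed; and on $[u,q]$ it vanishes.

Take a subpath of $\sigma$ whose endpoints are at distance $\delta$, and let
$\ell_1,\ell_2,\ell_3\geq0$ be the lengths of its parts in the three segments. Along it
$f$ drops by at least $\ell_2$, so $\ell_2\leq\delta$. Also
$\min(\ell_1,\ell_3)\leq\ell_2$, for if $\ell_1$ and $\ell_3$ are both positive then
$\ell_2=h\geq\ell_1$. Thus two of the three lengths are at most $\delta$. The remaining
part is a geodesic, so by the triangle inequality its length is at most $3\delta$. Hence
$\delta\leq\ell_1+\ell_2+\ell_3\leq5\delta$.
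\end{proof}

It follows that any failure of strong contraction is detected by such a path.

\begin{lem}\label{lem:witness}
Let $X$ be CAT(0), and suppose $d(x,y)\leq d(x,\gamma)$, $p\in\pi(x)$ and $q\in\pi(y)$.
Then some $(5,0)$--quasi-geodesic joining $p$ and $q$ contains a point $v$ with
$d(v,\gamma)\geq\frac16 d(p,q)-\eta$.
\end{lem}

\begin{proof}
We use the computation from \cite[proof of Theorem 2.14]{charneysultan}:
\begin{equation}\label{eq:cs}
d(x,p)+d(p,q)-2d(p,[x,q])\ \leq\ d(x,q)\ \leq\ d(x,p)+d(q,[y,p]).
\end{equation}
The left inequality is the triangle inequality, applied twice at the point of $[x,q]$
nearest to $p$. The right one holds because $d(x,y)\leq d(x,p)$, so that by (C) all of
$[y,p]$ lies within $d(x,p)$ of $x$.

By \eqref{eq:cs}, one of $d(p,[x,q])$ and $d(q,[y,p])$ is at least $\frac13 d(p,q)$. What
follows is symmetric in the pairs $(x,p)$ and $(y,q)$, so suppose it is the first. Lemma
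\ref{lem:arch} gives a $(5,0)$--quasi-geodesic from $p$ to $q$ through a point
$v\in[p,x]$ with $d(p,v)\geq\frac16d(p,q)$. Finally,
\[d(v,\gamma)\geq d(x,\gamma)-d(x,v)\geq d(x,p)-\eta-d(x,v)=d(p,v)-\eta.\qedhere\]
\end{proof}

\begin{thm}[Sultan \cite{sultan}]\label{thm:main}
For a quasi-geodesic $\gamma$ in a CAT(0) space $X$, each of the following conditions
implies the other three:
\begin{enumerate}
\item $\gamma$ is $(b,c)$--contracting for some $b$ and $c$;
\item $\gamma$ is strongly contracting;
\item $\gamma$ is Morse;
\item for each asymptotic cone $X_\omega$, each pair of distinct points of
$\gamma_\omega$ is separated by a cutpoint of $X_\omega$.
\end{enumerate}
When they hold, the divergence of $\gamma$ is at least quadratic.
\end{thm}

\begin{proof}
Condition (2) is a special case of (1). Condition (1) gives the divergence bound by Lemma
\ref{lem:quad}, and gives (3) by Lemma \ref{lem:morse}. Three implications remain.

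\smallskip
$(3)\Rightarrow(2)$: If $d(x,y)\leq d(x,\gamma)$, $p\in\pi(x)$ and $q\in\pi(y)$, then
$d(p,q)\leq 6(M(5,0)+\eta)$ by Lemma \ref{lem:witness}.

\smallskip
$(4)\Rightarrow(2)$: Suppose (2) fails. Then Lemma \ref{lem:witness} provides
$(5,0)$--quasi-geodesics $\sigma_n$ joining points $p_n,q_n\in\gamma$ with
$\lambda_n:=d(p_n,q_n)\to\infty$, such that $\sigma_n$ reaches distance at least
$\lambda_n/6-\eta$ from $\gamma$. The domain of $\sigma_n$ has length at most
$5\lambda_n$. In a cone with base points $p_n$ and scales $\lambda_n$, the $\sigma_n$
therefore converge to a $5$--bi-Lipschitz arc. Its endpoints lie on $\gamma_\omega$, and
it reaches distance at least $1/6$ from $\gamma_\omega$. Since $\gamma_\omega$ is closed,
some subarc meets $\gamma_\omega$ exactly in its two distinct endpoints. These two points
are also joined by a path inside $\gamma_\omega$. No third point lies on both paths, so no
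point separates them, and (4) fails.

\smallskip
$(1)\Rightarrow(4)$: This is the passage from divergence to cutpoints found in
\cite{dms}. Let $x_\omega=(\gamma(s_n))$ and $y_\omega=(\gamma(s_n'))$ be distinct points
of a cone with scales $\lambda_n$, and put $m_n=\gamma((s_n+s_n')/2)$. By \eqref{eq:qg},
$m_\omega$ is a point of the cone different from both. Call $z_\omega\neq m_\omega$
\emph{reachable} if there is $\epsilon>0$ such that, for $\omega$--almost all $n$, a path
of length at most $\lambda_n/\epsilon$ joins $\gamma(s_n)$ to $z_n$ outside
$B(m_n,\epsilon\lambda_n)$. If $z_\omega$ is reachable and
$d(z_\omega,w_\omega)<d(z_\omega,m_\omega)$, then so is $w_\omega$: append $[z_n,w_n]$ and
decrease $\epsilon$. Hence reachability does not depend on the representing sequence, and
the reachable points form an open and closed subset of $X_\omega\setminus\{m_\omega\}$.
This subset contains $x_\omega$. It does not contain $y_\omega$, since otherwise Lemma
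\ref{lem:quad} would give $\lambda_n/\epsilon\geq b(\epsilon\lambda_n)^2/(12c)$ for
$\omega$--almost all $n$. So $m_\omega$ separates $x_\omega$ from $y_\omega$.
\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:applications}

The definitions of Morse and contracting make sense for any nonempty subset $\gamma$, and
Lemmas \ref{lem:morse} and \ref{lem:witness} use $\gamma$ only as a set. The CAT(0)
hypothesis entered only through (C), which holds in every Busemann space, that is, every
geodesic space whose metric is convex. The proof of Theorem \ref{thm:main} therefore also
gives the following.

\begin{cor}\label{cor:subsets}
Let $\gamma$ be a nonempty subset of a Busemann space, for instance a CAT(0) space.
Suppose that all $(5,0)$--quasi-geodesics with endpoints on $\gamma$ stay within $M$ of
$\gamma$. Then
\[d(p,q)\leq 6(M+\eta)\qquad\text{whenever }\ d(x,y)\leq d(x,\gamma),\ p\in\pi(x),\
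q\in\pi(y).\]
In particular $\gamma$ is strongly contracting and Morse, with constants depending only on
$M$.
\end{cor}

That Morse implies strongly contracting was known for subsets of CAT(0) spaces
\cite{cashen}, and follows from \cite{dsz} for quasi-geodesics in Busemann spaces. For
nearest point projections our bound is $6M(5,0)$. This may be compared with the bound
$80M(32,0)$ obtained for geodesics in \cite[Theorem 2.9]{charneysultan}.

\section{Questions}\label{sec:questions}

We have not tried to optimize the constant $5$. It cannot be replaced by $1$ in Corollary
\ref{cor:subsets}, as a line in the Euclidean plane shows.

\begin{qu}
For which $K>1$ is a subset of a CAT(0) space strongly contracting as soon as the
$(K,0)$--quasi-geodesics with endpoints on it stay uniformly close to it? Is the answer
the same for Busemann spaces?
\end{qu}

\end{document}
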